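# A factorial bound for multi-loop superstring amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regularized type II superstring amplitudes in ten flat dimensions are estimated uniformly in the genus $n$. Odd moduli are represented by harmonic gravitino fields, which gives a supermodular invariant regularization without spurious singularities. After the Grassmann integration, the integrand is bounded on the whole moduli space, for all spin structures, in terms of the genus and the lengths of short geodesics. It follows that the regularized amplitudes are finite and do not exceed ${\rm const}^n(2n)!$. For a sharp cutoff, the Borel transforms of the perturbation series converge in a disc that is independent of the number of legs and of the momenta. The radius obtained depends on the cutoff.

## 1 Introduction

The finiteness of superstring amplitudes has mostly been studied one genus at a time. Danilov [1] introduced a supermodular invariant regularization, integrated the Grassmann moduli in a singular split parameterization, and argued that the divergences cancel. For genus $n>2$ he could not exclude extra terms caused by the singularities of that parameterization. He named the summation of the series as the next problem. Since then the two-loop measure has been calculated [2], and supermoduli space has been shown to have no holomorphic projection for $n\ge3$ [3]. Degenerations and tadpoles have been treated at any fixed genus [4,5], and the vacuum measure has been proved regular away from the boundary [6].

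These results give no estimate in $n$. For the bosonic string with a cutoff, Gross and Periwal [7] found a factorial lower bound. Shenker [8] argued that $(2n)!$ is the generic growth in closed string theories. This growth is known for Weil–Petersson volumes [9,10] and their super analogues [11], which involve no matter fields. For the critical superstring, Davis [12] argued for exponential growth from partial estimates of super-Schottky integrals, but these do not control the complete integrand. Recent work still regards the genus dependence as uncontrolled [13]. The difficulty is that the Grassmann integral is a correlator of $4n-4$ supercurrents with factorially many terms, while the Dirac and Laplace operators have no uniform spectral gap. In this paper we prove the $(2n)!$ upper bound for the regularized amplitudes.

We consider $m\ge0$ gravitons or two-form quanta with arbitrary complex on-shell momenta $p_j$, $\sum p_j=0$. For $n\ge2$ and $0<\delta\le1$, the regularized amplitude is

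$$
A_{n,m}(\delta)=\sum_{L,L'}\int_{{\cal M}_n}dV\,B(\Sigma)\int_{d(z_i,z_j)\ge\delta}\ \prod_{j=1}^m d^2z_j\;\rho_{L,L'}(\Sigma;\{z_j\}).\tag{1}
$$

Here $\Sigma$ carries its hyperbolic metric, with distance $d$ and area element $d^2z$, and $dV$ is the Weil–Petersson measure. The spin structures $L,L'$ of the two chiralities are independent and may be even or odd. The function $\rho_{L,L'}$ is the standard gauge-fixed integrand after the Grassmann integration, and $B$ is a measurable regularization factor. Let $\ell_s$ be the lengths of the primitive closed geodesics shorter than 1, of which there are at most $3n-3$, and put

$$
Y(\Sigma)=n+\sum_s\frac1{\ell_s}.\tag{2}
$$

Throughout, $C$ denotes positive numerical constants, and $C'$ denotes constants that may also depend on $m$, $\delta$, the momenta and the polarizations. Neither depends on $n$, $\Sigma$, $L$ or $L'$. We prove three statements.

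*On the whole moduli space, for all $L,L'$ and all vertex positions occurring in (1),*

$$
|\rho_{L,L'}|\le e^{C'Y}.\tag{3}
$$

*If $|B|\le\exp(-\delta\sum_s\ell_s^{-2})$, then (1) converges absolutely and*

$$
|A_{n,m}(\delta)|\le e^{C'n}(2n)!.\tag{4}
$$

*If $|B|\le1$ and $B$ vanishes on surfaces with a closed geodesic shorter than $\delta$, then*

$$
\limsup_{n\to\infty}\left(\frac{|A_{n,m}(\delta)|}{(2n)!}\right)^{1/2n}\le e^{C/\delta},\tag{5}
$$

*with one constant $C$ for all $m$, momenta and polarizations.*

The bounds are uniform in the genus but not in $\delta$. We make no new claim about the limit $\delta\to0$.

The integrand is given in Sec. 2. Green functions and determinants are estimated in Sec. 3. The Grassmann integration is performed in Sec. 4, where (3) is obtained. In Sec. 5 we derive (4) and (5).

## 2 Regularized modular integrals

Write $\Sigma={\mathbb H}/\Gamma$ and $ds^2=e^{2\phi}|dz|^2$. Let $D=\bar\partial$, and let $\nabla$ and $\bar\nabla$ be the $(1,0)$ and $(0,1)$ covariant derivatives. A tilde marks the opposite chirality.

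On the negative bundles $L^{-1}$ and $L^{-2}$, the Bochner formula gives $D^*D\ge1/C$. Thus $D$ has a bounded left inverse $G=(D^*D)^{-1}D^*$, and $P=1-DG$ projects onto the harmonic $(0,1)$-forms. These forms are annihilated by $\nabla$. They comprise $3n-3$ Beltrami differentials $\mu_i$ and $2n-2$ gravitino fields $\chi_a$, which we take orthonormal. We choose the gauge slice

$$
\chi=\sum_a\zeta_a\chi_a,\qquad \tilde\chi=\sum_a\tilde\zeta_a\tilde\chi_a,\tag{6}
$$

with Grassmann moduli $\zeta_a,\tilde\zeta_a$. Slices orthogonal to the gauge orbits are an old device [14]. By Hodge theory, (6) is transversal everywhere and has no spurious poles. It uses no marking of $\Sigma$, so every function $B$ on ${\cal M}_n$ is a supermodular invariant regularization factor. The slice is not holomorphic in the moduli, in agreement with [3].

Our starting point is the gauge-fixed functional integral, as given in Sec. 2 of [2] or Sec. 3 of [4]. With $j=\chi\psi$ and $\tilde j=\tilde\chi\tilde\psi$, and after using $\nabla\chi=0$, its actions are

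$$
\begin{aligned}
I_{mat}&=\frac1{4\pi}\int\Big(\partial x\cdot\bar\partial x-\psi\cdot\bar\partial\psi-\tilde\psi\cdot\partial\tilde\psi+j\cdot\partial x+\tilde j\cdot\bar\partial x+\tfrac12\,j\cdot\tilde j\Big),\\
I_{gh}&=\frac1{2\pi}\int\Big(b\,(\bar\partial c+\tfrac12\chi\gamma+\dot\mu)+\beta\,(\bar\partial\gamma+\tfrac12\chi\nabla c+\dot\chi)\Big)+\text{(opposite chirality)}.
\end{aligned}\tag{7}
$$

Since $j$ and $\tilde j$ are ordinary one-forms, (7) makes sense for $L\ne L'$. The pair $(\dot\mu,\dot\chi)$ is the differential of the slice. In particular $\dot\mu=\sum_i\mu_i\,dq_i$, where $q_i$ are the even moduli. Integration over the differentials of the moduli produces the usual antighost insertions.

We need the dependence of (6) on the even moduli. A harmonic gravitino is $\chi=e^{-\phi}\bar\omega$, where $\omega$ is a holomorphic $3/2$-differential. Along a harmonic $\mu$ the hyperbolic area form is stationary [15]. In the frame $dz+\mu\,d\bar z$, holomorphy of $\omega$ gives $D\dot\omega=\mu\nabla\omega$ to first order. On $L^3$ the operator $D$ has a right inverse of norm at most $C$, by duality with $L^{-1}$. Hence

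$$
\dot\chi=\sum_a\chi_a\,d\zeta_a+W\bar{\dot\mu},\tag{8}
$$

where $W$ is multiplication by $\bar\nabla\chi$ followed by a Grassmann-independent operator of norm at most $C$.

All functional integrals are now Gaussian. In writing their values we omit the signs and numerical coefficients of individual terms, which are independent of $\Sigma$ and affect no estimate.

Integration over $b$ sets $c=G\chi\gamma$ and $\dot\mu=P\chi\gamma$. Take $D\gamma+\sum\chi_ad\zeta_a$ and its opposite-chirality partner as new variables. The remaining ghost integral is then the free determinant factor times $\det(1-K_{gh})^{-1}$, where

$$
K_{gh}=\begin{pmatrix}\chi(\nabla G)\chi G&W\tilde P\tilde\chi\tilde G\\ \tilde WP\chi G&\tilde\chi(\bar\nabla\tilde G)\tilde\chi\tilde G\end{pmatrix}.\tag{9}
$$

For the matter fields put $\Psi=(\psi,\tilde\psi)$. Let $\Psi_0$ be its component in the spectral subspace $D^*D\le1$. We keep the coefficients $\eta$ of $\Psi_0$ in an orthonormal basis as additional Grassmann variables. This treats zero modes and small eigenvalues together. The free action does not mix $\Psi_0$ with the other modes, whose propagator $S$ is the inverse of the Dirac operator on $D^*D>1$.

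Let $X\Psi=j\,d\bar z+\tilde j\,dz$, and let $\Pi=d\Delta^{-1}d^*$ be the projection onto exact one-forms. Integration over $x$ leaves the interaction $(\Psi,M\Psi)$, where

$$
M=X^tTX,\qquad T=\Pi-\tfrac12=\tfrac12(\Pi-*\Pi*^{-1})-\tfrac12P_1 .\tag{10}
$$

Here $(\ ,\ )$ is the bilinear pairing, $t$ denotes the transpose, and $P_1$ projects onto harmonic one-forms. The operator $\Pi-*\Pi*^{-1}$ exchanges the types $(1,0)$ and $(0,1)$. So the two chiralities are coupled only through $P_1$, as in chiral splitting [16].

Put $K_{mat}=MS$ and $\hat S=S(1-MS)^{-1}$. At fixed $\zeta,\tilde\zeta,\eta$, the means and connected correlators are

$$
\begin{gathered}
\langle\Psi\rangle=\Psi_0+\hat SM\Psi_0,\qquad\langle dx\rangle=\Pi X\langle\Psi\rangle,\\
\langle\Psi\Psi\rangle_c=\hat S,\qquad\langle dx\,\Psi\rangle_c=\Pi X\hat S,\qquad\langle dx\,dx\rangle_c=\Pi+\Pi X\hat SX^t\Pi .
\end{gathered}\tag{11}
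$$

We take the polarizations to be $\epsilon_j\otimes\tilde\epsilon_j$, with $p_j^2=p_j\cdot\epsilon_j=p_j\cdot\tilde\epsilon_j=\epsilon_j\cdot\tilde\epsilon_j=0$. Such tensors span the graviton and two-form states. After integration over its odd coordinates, a vertex is $e^{ip_j\cdot x}$ times a fixed polynomial in $dx,\Psi,\chi,\tilde\chi$ and their derivatives. It is linear in $\epsilon_j$ and in $\tilde\epsilon_j$, and its fields are contracted with $p_j,\epsilon_j,\tilde\epsilon_j$. Since the correlators (11) are proportional to the space-time metric, all self-contractions vanish.

Let $E$ be the normalized expectation of the product of vertices, calculated from (11) by Wick's theorem. Then

$$
\begin{gathered}
\rho_{L,L'}=Z\int d\zeta\,d\tilde\zeta\,d\eta\;\frac{\det(1-K_{mat})^5}{\det(1-K_{gh})}\;e^{\Phi}E,\\
\Phi=(\Psi_0,D\Psi_0)+(\Psi_0,M\langle\Psi\rangle).
\end{gathered}\tag{12}
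$$

The factor $Z$ contains the free determinants and the GSO phases. Only its modulus is needed. Up to a normalization ${\rm const}^n$, which fixes the definition of the string coupling, it is [14]

$$
|Z|=\left(\frac{\det'\Delta}{{\rm Area}}\right)^{-5}\det\Delta_{L^{-2}}\prod_{N=L,L'}\frac{(\det_{>1}\Delta_N)^{5/2}}{(\det\Delta_{N^{-1}})^{1/2}} .\tag{13}
$$

Here $\Delta_N=D^*D$ on $N$, the determinants are zeta-regularized, and $\det_{>1}$ omits the eigenvalues not exceeding 1.

In (12), $\det(1-K)=\exp(-\sum_l{\rm Tr}\,K^l/l)$, and the sum terminates. We shall see that the loops ${\rm Tr}\,K^l$ converge absolutely for $l\ge2$. The loop with $l=1$ is understood, as usual, as a principal value.

## 3 Green functions and determinants

Let $w(z)=\max(1,1/{\rm inj}(z))$, where ${\rm inj}$ is the injectivity radius. By the collar theorem [17], $w\le2$ outside the collars of the geodesics in (2). At distance $t$ from such a geodesic, $w\le C+C/(\ell_s\cosh t)$, and the area element is $\ell_s\cosh t\,dt$. Therefore

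$$
{\rm Area}+\max w+\int_\Sigma w^2\le CY.\tag{14}
$$

The number of elements $\sigma\ne1$ of $\Gamma$ with $d_\sigma\equiv d(z,\sigma z)\le t$ is zero for $t<2/w(z)$, and is always at most $Cte^tw(z)$. Indeed, for $t$ below the Margulis constant these elements are powers of one $\sigma_0$, and $\sinh(d_{\sigma_0^k}/2)\ge|k|\sinh(d_{\sigma_0}/2)$. A larger ball is covered by $Ce^t$ small balls. Summation by parts now gives

$$
\sum_{\sigma\ne1}d_\sigma^{-2}\,e^{-d_\sigma^2/C}\le Cw(z)^2.\tag{15}
$$

Let $\nu(z,y)$ count the lifts of $y$ within a fixed distance of a lift of $z$. This function is symmetric, and its integral over either variable is a constant. The same counting gives $\nu\le C\min(w(z),w(y))$. Write $\nabla^{(k)}$ for the collection of covariant derivatives of order $k$. The Sobolev inequality on a ball in $\mathbb H$ gives

$$
|u(z)|^2\le C\sum_{k\le2}\int_\Sigma\nu(z,y)\,|\nabla^{(k)}u(y)|^2\,d^2y.\tag{16}
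$$

Below, $\Delta$ is the Laplacian of whichever bundle is in use, and $H^s$ is the Sobolev space with norm $\|u\|_s=\|(1+\Delta)^{s/2}u\|$. Constants may depend on the orders of derivatives. An $L^2$ estimate on balls of $\mathbb H$ can be integrated over the centre of the ball. Since $\int\nu$ is constant, it becomes an estimate on $\Sigma$ that is independent of the injectivity radius. In particular this holds for elliptic estimates, and (16) implies

$$
\|\delta_z\|_{-2}^2\le Cw(z),\qquad{\rm Tr}\,(1+\Delta)^{-2}\le CY,\tag{17}
$$

where $\delta_z$ is the delta function at $z$.

We call an operator *local* if it comes from an equivariant pseudodifferential operator on $\mathbb H$ whose kernel is supported in $d\le C$ and whose symbol bounds in normal coordinates are numerical constants. By the same averaging, together with duality and interpolation, a local operator of order $k$ maps $H^s$ to $H^{s-k}$ with norm at most $C$.

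We call an operator *smoothing* if it maps $H^{-s}$ to $H^s$ with norm at most $C$, for each $s$. Products of local operators are local, and the product of a local and a smoothing operator is smoothing. By (17), a smoothing operator has trace norm at most $CY$.

Each of $G$, $S$, $\Pi$ and $T$ is the sum of a local and a smoothing operator. To see this, choose an even function $h$ with $h(0)=1$ and smooth, compactly supported Fourier transform, and put

$$
Q=\frac{1-h(\sqrt\Delta)}{\Delta}.\tag{18}
$$

By finite propagation speed [18], $Q$ is local of order $-2$ and comes from an isometry-invariant classical operator on $\mathbb H$. The differences $G-QD^*$ and $S-QD^*$ are products of $D^*$ with uniformly bounded, rapidly decreasing functions of $\Delta$. Also $\Pi-dQd^*=h(\sqrt\Delta)\Pi$. These differences are therefore smoothing, as are $P$ and $P_1$.

Small scalar eigenvalues need a separate argument. Sharper estimates for them are known [19], but we also need the following construction. The function $1/w$ is 1-Lipschitz. By Vitali's lemma there are discs ${\cal D}_i$, with centres $y_i$ and radii $1/(4w(y_i))$, which have bounded overlap and whose concentric tenths cover $\Sigma$. By (14) their number is at most $CY$. Call two discs adjacent if their concentric fifths meet. The resulting graph is connected and has bounded degree. Put

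$$
U=\max w+{\rm diam}(\Sigma,w^2ds^2).\tag{19}
$$

The discs have size of order one in the metric $w^2ds^2$. Hence $U\le CY$, and any two discs are joined by a chain of at most $CU$ discs.

For a function $u$, let $u_i$ be its mean on ${\cal D}_i$, and let ${\cal E}_i=\int_{{\cal D}_i}|du|^2$. The Poincaré inequality gives

$$
\int_{{\cal D}_i}w^2|u-u_i|^2\le C{\cal E}_i,\qquad|u_i-u_j|^2\le C({\cal E}_i+{\cal E}_j)\quad\text{for adjacent }i,j.\tag{20}
$$

A walk around a spanning tree visits every disc a bounded number of times. Cut this walk into at most $k$ blocks of length at most $C(1+Y/k)$, and require $u_i=0$ on the first disc of each block. Then (20) and the Schwarz inequality give $\|u\|^2\le C(1+Y/k)^2\|du\|^2$. By the minimax principle, the $k$-th positive eigenvalue satisfies $1/\lambda_k\le C(1+Y/k)^2$. By (17) there are at most $CY$ eigenvalues below 1, so

$$
\sum_{0<\lambda_k\le1}\ln\frac1{\lambda_k}\le\sum_{k\le CY}\big(C+2\ln(1+Y/k)\big)\le CY.\tag{21}
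$$

Next put $f_z=h(\sqrt\Delta)\delta_z$. It has integral 1 and obeys $|f_z(y)|\le C\nu(z,y)$. Let $u^\sharp$ be a step function equal to $u_i$ on the pieces of a partition subordinate to the discs. The first inequality in (20) gives $|(f_z,u-u^\sharp)|\le C\|du\|$. The second shows that the oscillation of $u^\sharp$ is at most $C\sqrt U\,\|du\|$. Thus $|(f_z-f_{z'},u)|\le C\sqrt U\,\|du\|$, which is the case $s=0$ of

$$
\|d\Delta^{-1}(f_z-f_{z'})\|_s^2\le CU.\tag{22}
$$

For larger $s$, a power of $\Delta$ cancels $\Delta^{-1}$ and (17) applies.

We can now estimate the determinants. Let $k_t$ be the heat kernel on $\mathbb H$. Splitting the Mellin integral at $t=1$ gives

$$
-\ln\det{}'\Delta=O({\rm Area}+\dim\ker\Delta)+\int_0^1\frac{dt}t\int_\Sigma\sum_{\sigma\ne1}k_t(z,\sigma z)+\sum_{\lambda>0}\int_1^\infty e^{-\lambda t}\,\frac{dt}t ,\tag{23}
$$

where unitary automorphy factors are understood. For $t\le1$ one has $|k_t|\le Ct^{-1}e^{-d^2/Ct}$. By (15) and (14), the middle term is $O(Y)$. The last term equals $\sum_{0<\lambda\le1}\ln(1/\lambda)+O({\rm Tr}\,e^{-\Delta})$, and ${\rm Tr}\,e^{-\Delta}\le CY$ by (17).

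The sum over small eigenvalues is absent from $\det_{>1}$. It is $O(Y)$ for the ghosts because of their gap, and for the scalars by (21). Hence

$$
|Z|\le e^{CY}.\tag{24}
$$

## 4 Integration over Grassmann variables

Let $\Lambda$ be a Grassmann algebra with generators $\theta_a$. Declare its monomials orthonormal, and let $\|F\|$ be the operator norm of left multiplication by $F$. Multiplication by $\theta_a$ is a fermion creation operator, so

$$
\Big\|\sum_ac_a\theta_a\Big\|^2=\sum_a|c_a|^2,\qquad\|F_1F_2\|\le\|F_1\|\,\|F_2\|,\qquad\Big|\int d\theta\,F\Big|\le\|F\|.\tag{25}
$$

This is the Fock space form of the Gram bound of constructive field theory [20]. It retains the cancellations among the factorially many Wick terms.

Operators with coefficients in $\Lambda$ act on $L^2\otimes\Lambda$. The Sobolev bounds for local and smoothing operators remain valid with $\|\cdot\|$ in place of the absolute value. Indeed, the $L^2$ estimates for symbols with values in the operators on a Hilbert space do not depend on the dimension of that space.

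We choose the generators so that all Grassmann fields are pointwise small, even in the collars. Each of $\chi$, $\tilde\chi$ and the twenty components of $\Psi_0$ lies in a spectral subspace $\Delta\le1$. For an orthonormal basis $\varphi_a$ of such a space, (17) gives $\sum_a|\nabla^{(k)}\varphi_a(z)|^2\le C_kw(z)$. Introduce on this space the norm

$$
\|u\|_*^2=\int w\,|u|^2+\sum_{k\ge1}\frac1{2^kC_k}\int w\,|\nabla^{(k)}u|^2 .\tag{26}
$$

Its Gram matrix $\cal H$ in the basis $\varphi_a$ obeys ${\cal H}\ge1$ and ${\rm Tr}\,{\cal H}\le C\int w^2\le CY$.

Take a basis $e_a$ orthonormal for (26), and write the field as $r\sum_a\theta_ae_a$, where $r<1$ is a numerical constant fixed below. By (16) and $\nu(z,y)\le Cw(y)$, we have $|\nabla^{(k)}u(z)|\le C\|u\|_*$. Equivalently, $\sum_a|\nabla^{(k)}e_a(z)|^2\le C$. So (25) gives

$$
\|\nabla^{(k)}\chi(z)\|+\|\nabla^{(k)}\tilde\chi(z)\|+\|\nabla^{(k)}\Psi_0(z)\|\le Cr.\tag{27}
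$$

For each field, this change of variables multiplies the modulus of the Berezin integral by $r^{-\dim}(\det{\cal H})^{1/2}$. Both the dimension and $\ln\det{\cal H}$ are at most ${\rm Tr}\,{\cal H}$, so the factor is at most $e^{CY}$. It remains to estimate the norm of each factor under the integral in (12).

We begin with the determinants. Let $K$ be $K_{mat}$ or $K_{gh}$. By (9), (10) and Sec. 3, $K=K_0+K_1$, where $K_0$ is diagonal in chirality. Its blocks have the form $\chi T_0\chi S_0$, with $T_0$ and $S_0$ invariant local operators of orders $0$ and $-1$.

The remainder $K_1$ is a sum of a bounded number of terms $A_1RA_2$. Here $R$ is smoothing and Grassmann-independent, the $A_i$ have definite parity, and $\|A_1\|\,\|A_2\|\le Cr^2$. Graded commutativity gives ${\rm Tr}(A_1RA_2)=\pm{\rm Tr}(RA_2A_1)$. Expanding $R$ in its singular vectors, we obtain

$$
\|{\rm Tr}(A_1RA_2)\|\le\|A_1\|\,\|A_2\|\,{\rm Tr}\,|R|\le CY\|A_1\|\,\|A_2\|.\tag{28}
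$$

Since $\|K\|,\|K_0\|\le Cr^2$ and $K^l-K_0^l=\sum_iK_0^iK_1K^{l-1-i}$, it follows that

$$
\|{\rm Tr}(K^l-K_0^l)\|\le l\,(Cr^2)^l\,Y.\tag{29}
$$

For the local loops, take a normal complex coordinate $y$ centred at $z$, with radially parallel frames. Because $\chi(z)^2=0$, we have

$$
\begin{gathered}
T_0(z,y)=\frac{\rm const}{y^2}+O(|y|^{-1}),\qquad S_0(y,z)=\frac{\rm const}{y}+O(1+|\ln|y||),\\
\chi(z)\chi(y)=\alpha y+\alpha'\bar y+O(r^2|y|^2),\qquad\|\alpha\|+\|\alpha'\|\le Cr^2 .
\end{gathered}\tag{30}
$$

On $\mathbb H$, the kernels of $\chi T_0\chi$ and $S_0$ are thus bounded by $Cr^2\kappa$ and $C\kappa$, where $\kappa=1/d$ for $d\le C$ and $\kappa=0$ otherwise. The kernel $\kappa$ is integrable, and its fourth convolution power is bounded and has bounded support. The symmetric operator that it induces on $\Sigma$ therefore has norm at most $C$, and ${\rm Tr}\,\kappa^4\le C\int w\le CY$. So for $l\ge2$ the loop converges absolutely, and

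$$
\|{\rm Tr}\,K_0^l\|\le(Cr^2)^l\,{\rm Tr}\,\kappa^{2l}\le(Cr^2)^l\,Y.\tag{31}
$$

For $l=1$, unfold the loop into a sum over $\sigma\in\Gamma$. A term with $\sigma\ne1$ vanishes for $d_\sigma>C$, and otherwise its density is at most $Cr^2(1+|\ln d_\sigma|)$. By (15) and (14), these terms contribute at most $Cr^2Y$. In the term $\sigma=1$, the leading singularity $(\alpha y+\alpha'\bar y)/y^3$ has zero angular average, and the remainder is integrable. Its principal value therefore exists and has norm at most $Cr^2\,{\rm Area}$. Thus the final bound in (31) holds for $l=1$ as well.

Now fix $r$ so that $Cr^2\le1/2$ in these estimates. Summing over $l$ and exponentiating gives

$$
\|\det(1-K)^{\pm1}\|\le e^{CY}.\tag{32}
$$

The same choice gives $\|\hat S\|\le C$. For a bounded operator $A$ one has $\|(\Psi_0,A\Psi_0)\|\le C\|A\|\int\|\Psi_0(z)\|^2d^2z$. Together with (27), this gives $\|\Phi\|\le CY$ and $\|e^\Phi\|\le e^{CY}$.

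The vertex factor requires pointwise bounds. For any $k$,

$$
\hat S=\sum_{l<2k}S(MS)^l+(SM)^k\hat S(MS)^k .\tag{33}
$$

Each factor $SM$ or $MS$ gains one derivative, so the last term maps $H^{-k}$ to $H^k$ with norm at most $C$. Hence every connected correlator $\cal C$ in (11) is a local operator plus an operator with this mapping property. We fix $k$ larger than the number of derivatives needed below. By (27), the means in (11) then have $H^k$ norms at most $C\sqrt Y$.

Momentum conservation lets us express the plane waves through $dx$:

$$
\sum_jp_j\cdot x(z_j)=\sum_jp_j\cdot(a_j,dx),\qquad a_j=dQ\delta_{z_j}+d\Delta^{-1}(f_{z_j}-f_{z_1}).\tag{34}
$$

This holds because $d^*a_j=\delta_{z_j}-f_{z_1}$. Thus every field in the $j$-th vertex is paired with a distribution of the form $a_j=A\delta_{z_j}+v$. Here $A$ is local and $\|v\|_k^2\le CU$ by (22). For the polynomial part of the vertex, $v=0$.

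Consider $(a_i,{\cal C}a_j)$ with $i\ne j$. The term that contains two delta functions and the local part of $\cal C$ is a sum over at most $Cw(z_i)$ images. All of them are at distance at least $\delta$, so each contributes at most $C'$. Every other term is a Sobolev pairing, bounded by $CU$ in view of (17) and (22). Hence

$$
\|(a_i,{\cal C}a_j)\|\le C'U,\qquad\|(a_j,\langle dx\rangle)\|+\|(a_j,\langle\Psi\rangle)\|\le C\sqrt{UY}.\tag{35}
$$

By Wick's theorem, $E$ is the exponential of a linear combination of these quantities, times a polynomial in them and in the fields (27). The coefficients and the degree do not depend on $n$. Therefore

$$
\|E\|\le C'Y^{C'}e^{C'U+C'\sqrt{UY}}\le C'e^{Y+C'U}.
$$

Collecting all the factors in (12), we obtain

$$
|\rho_{L,L'}|\le C'\exp(CY+C'U).\tag{36}
$$

Since $U\le CY$, this proves (3). In (36) the coefficient of $Y$ does not depend on the external states.

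## 5 Growth of the superstring amplitudes

Let $V_{n,k}(\ell)$ be the Weil–Petersson volume for genus $n$ with $k$ geodesic boundaries of lengths $\ell_i$, and put $V_{n,k}=V_{n,k}(0)$. It is known that $V_{n,k}\le C^{n+1}(2n)!$ for $k\le3$ [9], that $V_{n-1,k+4}\le V_{n,k+2}$, and that $V_{n,k}(\ell)\le e^{\sum\ell_i/2}V_{n,k}$ [10]. Together these give, for all stable $(n,k)$,

$$
V_{n,k}(\ell)\le C^{n+k}(2n)!\,k!\;e^{\sum\ell_i/2}.\tag{37}
$$

There are $2^{4n}$ pairs of spin structures, and the vertex integrations have volume at most $(4\pi n)^m$. For each short geodesic, $C'/\ell_s-\delta/\ell_s^2\le C'^2/4\delta$. So under the hypothesis of (4), the bound (3) gives $|B\rho_{L,L'}|\le e^{C'n}$. Now (4) follows from (37).

For the sharp cutoff in (5) we have $Y\le4n/\delta$ and $w\le2/\delta$. Thus (36) becomes

$$
|\rho_{L,L'}|\le C'\exp(Cn/\delta+C'\,{\rm diam}\,\Sigma),\qquad{\rm diam}\,\Sigma\le Cn/\delta,\tag{38}
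$$

with the hyperbolic diameter. The external states could affect the growth rate only through surfaces whose diameter is proportional to $n$. We show that such surfaces are rare. For every $\tau>0$ there is $a=a(\tau,\delta)>0$ such that, for large $n$,

$$
{\rm Vol}\{\Sigma:\ \text{all }\ell_s\ge\delta,\ {\rm diam}\,\Sigma\ge\tau n\}\le n^{-an}(2n)!.\tag{39}
$$

On such a surface, choose an end $z_0$ of a diameter and a smooth function $f$ with $|f-d(z_0,\cdot)|\le1$ and $|df|\le2$. Fix a spacing $\Omega\ge8$. By the coarea formula and Sard's theorem, there is a $t_0$ such that the levels $f\in t_0+\Omega{\mathbb Z}$ are regular and have total length at most $8\pi n/\Omega$. The diameter crosses at least $\tau n/\Omega-3$ complete slabs between consecutive levels. Since ${\rm inj}\ge\delta/2$, each of these slabs has area at least $\delta\Omega/C$.

Cut $\Sigma$ along the non-contractible level curves. The pieces are annuli and, say, $v$ surfaces of negative Euler characteristic. From each of the latter, remove the maximal discs bounded by contractible level curves. What remains is connected and lies in one slab. We call it a core.

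The complement of the cores consists of discs and essential annuli. The area of each is at most its boundary length. To see this, lift it to $\mathbb H$ or to a hyperbolic cylinder and use the field $\tanh t\,\partial_t$, where $t$ is the signed distance from a geodesic. This field has divergence 1 and norm less than 1.

The complement of the cores thus has area at most $16\pi n/\Omega$, so at most $Cn/(\delta\Omega^2)$ of the complete slabs contain no core. For a sufficiently large $\Omega=\Omega(\tau,\delta)$ and large $n$, we get $v\ge\tau n/2\Omega$. Replace the non-contractible curves by geodesics and discard repetitions. The result is a system of disjoint simple geodesics, of total length at most $Cn$, that cuts $\Sigma$ into $v$ pieces.

Let this system have $e\le3n-3$ curves, and let the pieces have genera $n_i$ and $k_i$ boundaries. Its topological type is described by a graph $\cal G$ with vertices labelled by the $n_i$. By Mirzakhani's integration formula [21] and (37), the volume of the surfaces carrying a system of this type is at most

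$$
\frac{C^n}{|{\rm Aut}\,{\cal G}|}\int_{\sum\ell\le Cn}\prod_{i=1}^vV_{n_i,k_i}(\ell)\prod_{\rm curves}\ell\,d\ell\ \le\ \frac{C^n}{|{\rm Aut}\,{\cal G}|}\prod_{i=1}^v(2n_i)!\,k_i!.\tag{40}
$$

We sum over graphs by labelling the vertices and pairing the half-edges. An ordered list $\{(n_i,k_i)\}$ then has weight at most $(2e-1)!!/(v!\prod k_i!)$, and there are at most $C^n$ lists. The total volume is therefore at most $C^n$ times the maximum of $(e!/v!)\prod(2n_i)!$.

Put $l=e-v+1$, so that $\sum n_i=n-l$, and let $v_+$ be the number of pieces of positive genus. We have $e!/v!\le(3n)^l$, and $(2n_i)!\le2(2n)^{2n_i-2}$ for $n_i\ge1$. A piece of genus zero has at least three boundaries. Hence $2e\ge3v-2v_+$, which gives $l+v_+\ge v/2$. It follows that

$$
\frac{e!}{v!}\prod_i(2n_i)!\le C^nn^{2n-l-2v_+}\le C^nn^{2n-v/2}.\tag{41}
$$

Since $v\ge\tau n/2\Omega$, this proves (39) for any $a<\tau/4\Omega$.

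Now take $\tau=1/C'$, with $C'$ from (38), and divide the integral (1) according to whether ${\rm diam}\,\Sigma<\tau n$. For large $n$,

$$
|A_{n,m}(\delta)|\le C'n^me^{Cn/\delta}\left(e^n+e^{C'n}n^{-an}\right)(2n)!.\tag{42}
$$

The second term in the bracket tends to zero, and (5) follows.

Consequently, for the sharp cutoff, the Borel transforms

$$
{\cal B}_m(t)=\sum_{n\ge2}A_{n,m}(\delta)\,\frac{t^{2n}}{(2n)!}\tag{43}
$$

converge in the common disc $|t|<e^{-C/\delta}$. Let $g_s$ be the string coupling and take any positive $t_1$ in this disc. By Watson's lemma, $g_s^{-1}\int_0^{t_1}e^{-t/g_s}{\cal B}_m(t)\,dt$ has the asymptotic expansion $\sum_ng_s^{2n}A_{n,m}(\delta)$. Increasing $t_1$ within the disc changes the integral by $O(e^{-t_1/g_s})$. The regularized series is thus summed up to terms of the size that Shenker [8] predicted for non-perturbative effects.

No cancellation between spin structures has been used. This is why the bounds hold for both type IIA and type IIB, and also why they grow as $\delta\to0$. A bound for the amplitudes without a regulator would require the GSO and tadpole cancellations of [1,4,5] in a form uniform in the genus, which has not been obtained here. We have also not proved a matching lower bound or a continuation of (43) beyond the disc, and we have not treated dilaton or Ramond external states.
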